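\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Scale-free and small-world structure of a growing computer program, and its breakdown under hub removal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The header files of a large computer program form a network that has been measured to be scale-free and a small world, and that remains a small world when its hubs are deleted. We derive these properties rigorously for a program whose source files choose headers by preferential attachment, the number $N$ of headers growing as a power $\alpha<1$ of the number of files. We prove that (1) the degree distribution converges to a random limit with tail $Ak^{-2}$, which answers a question of Janson; (2) without any optimization, the clustering tends to 1 and the average shortest path to an explicit limit between 2 and 3; and (3) when all nodes with more than $D$ links are deleted, the clustering collapses at $D$ of order $N^{1/2}$, the average shortest path climbs an integer staircase, and the network fragments at an explicit threshold $D_c\propto N^{(1-\alpha)/(2-\alpha)}$. The crossover at every step of the staircase is found exactly.
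\end{abstract}
\maketitle

A large program is assembled from thousands of source files, which share definitions through header files. De Moura, Lai, and Motter \cite{MLM} linked two headers whenever some source file includes both, and measured the resulting network for four programs. They found power-law degrees, high clustering, and short paths. The small world survived the deletion of all nodes with more than $N/4$ links, and every further deletion that left enough nodes to measure. They attributed the power law to growth and the small world to performance optimization, and proposed that both are generic. Can these properties be derived, and how far does the robustness extend?

Growth with {\it preferential attachment} is a standard source of power laws \cite{BA}, and optimization, refactoring, and copying have also been proposed for software \cite{software}. A header network, however, is the projection of a bipartite network \cite{affiliation}, and its hubs are linked to a sizable fraction of all nodes. A growth rule with both features is the Hollywood process of Crane and Dempsey \cite{CD}. They determined the distribution of the number of times a node is used. The number of {\it distinct} neighbors is a different quantity. For files of two headers, Janson \cite{Janson} bounded the fraction of nodes with at least $k$ links above and below by multiples of $1/k$. He asked whether the degree distribution converges and, if so, whether the limit is random.

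A {\it small world} combines short paths with a clustering far above that of a random network \cite{WS}. For networks with such large hubs, the closest rigorous results concern static models. In the configuration model with infinite mean degree, typical distances are 2 or 3. They pass through successive integers when the degrees are conditioned to lie below decreasing powers of $N$ \cite{EHHZ}, and deleting a bounded number of hubs disconnects most pairs \cite{BHH}. Graphs with independent links and infinite-mean weights have degree exponent 2 \cite{AGHL}, clustering tending to 1 \cite{CHG}, and bounded diameter with typical distance at most 3 \cite{AAHM}. For finite mean degree, the effect of hub removal on connectivity and distances is studied in Refs.~\cite{Cohen,attack}. These works supply the picture of a well-connected core that we use below. They do not treat a growing bipartite network, nor do they follow the clustering through the removal.

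In this paper, we determine the degree distribution, clustering, and average shortest path of the header network generated by the Hollywood process. We then carry out the deletion experiment of Ref.~\cite{MLM} for every power-law cutoff down to fragmentation. To our knowledge, the resulting phase diagram, with its crossover functions, and the answer to Janson's question are new. The results are theorems about the model; no new measurements are reported.

The program grows as follows. Source files are added one at a time. Each makes $R$ inclusions, where the sizes $R$ are independent, identically distributed, and satisfy $2\le R\le r$. Write $g(z)=\langle z^R\rangle$, $m=g'(1)$, and $\rho=g''(1)$. Fix $0<\alpha<1$ and $\theta>-\alpha$. The first inclusion creates a header. After $n$ inclusions of $h$ distinct headers, the next one picks a given header already used $j$ times with probability $(j-\alpha)/(n+\theta)$, and creates a new header with probability $(\theta+\alpha h)/(n+\theta)$. Two distinct headers are linked if they occur in a common file.

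After $M$ files, the {\it nodes} are the $N$ headers that have at least one link. We denote by $\mu$ their mean degree and by $L$ the average shortest path in the largest component. The clustering $C$ is the node average of Ref.~\cite{WS}: the fraction of linked pairs among the neighbors of a node, averaged over nodes of degree at least two. Limits refer to $M\to\infty$. The symbol $\simeq$ means that a ratio tends to 1, $\asymp$ that it stays between positive constants, and ``whp'' means with probability tending to 1.

The attachment rule is the Pitman-Yor urn, about which we use the following facts \cite{Pitman}. There are random frequencies $p_1>p_2>\cdots$, with continuous distributions and sum 1, given which all inclusions are independent draws from $(p_i)$. Almost surely
\begin{equation}\label{zipf}
p_i\simeq (c/i)^{1/\alpha},
\end{equation}
where $c>0$ is a nonconstant random variable. We condition on the frequencies throughout, label headers by their rank $i$, and write $p(B)=\sum_{i\in B}p_i$. Set
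\[
\Gamma_\alpha=\Gamma(1-\alpha),\qquad A=c\,(\rho/m)^\alpha .
\]
Equation (\ref{zipf}) gives
\begin{equation}\label{tails}
q_J\equiv\sum_{i>J}p_i\simeq\frac{\alpha Jp_J}{1-\alpha},\quad
s_J\equiv\sum_{i>J}p_i^2\simeq\frac{\alpha Jp_J^2}{2-\alpha}.
\end{equation}
If $w_i/p_i\to h>0$, it also gives, as $t\to\infty$,
\begin{equation}\label{sums}
\sum_i f(tw_i)\simeq c(ht)^\alpha\int_0^\infty f(y)\,\alpha y^{-1-\alpha}dy
\end{equation}
for bounded, piecewise continuous $f\ge0$ with $f(y)=O(y)$ and positive integral.

It is convenient to let the files arrive at the times of a unit-rate Poisson process. Files of disjoint kinds then arrive independently, and the $M$th file arrives at a time $\simeq M$ almost surely. We need a version of Karlin's occupancy law \cite{Karlin} in which one arrival can affect several headers.

{\it Lemma 1.} Let the arrivals mark independent, identically distributed sets of at most $r$ headers. Suppose that header $i$ is marked with probability $w_i$, where $w_i/p_i\to h>0$, and let $\xi_i$ indicate that it has been marked by time $t$. Then
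\begin{equation}\label{var}
\mathrm{Var}\sum_i a_i\xi_i\le r\sum_i a_i^2\,tw_i e^{-tw_i}
\end{equation}
for bounded $a_i$, and $\sum_i\xi_i\simeq\Gamma_\alpha c(ht)^\alpha$ almost surely.

{\it Proof.} Let $w_{ij}$ be the probability that one arrival marks both $i$ and $j$. The covariance of $\xi_i$ and $\xi_j$ is
\[
e^{-t(w_i+w_j-w_{ij})}(1-e^{-tw_{ij}})\le tw_{ij}e^{-tw_i}.
\]
Since $\sum_jw_{ij}\le rw_i$ and $2|a_ia_j|\le a_i^2+a_j^2$, Eq.~(\ref{var}) follows. By Eq.~(\ref{sums}), $\sum_i\xi_i$ has the stated mean and variance $O(t^\alpha)$. Chebyshev's inequality and the Borel-Cantelli lemma give convergence along $t=(1+\epsilon)^n$, and monotonicity in $t$ fills the gaps. $\square$

We begin with the scale-free property. Let $S\ge1$ have the Sibuya distribution
\begin{equation}\label{sibuya}
\Prob(S=n)=\frac{\alpha\Gamma(n-\alpha)}{\Gamma_\alpha\,n!}
=\int_0^\infty\!\frac{e^{-y}y^n}{n!}\,\frac{\alpha\,dy}{\Gamma_\alpha y^{1+\alpha}},
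\end{equation}
whose generating function is $1-(1-z)^\alpha$. A {\it list} is a sequence of independent draws from $(p_i)$ whose length has generating function $g'(z)/m$. It represents the other inclusions in a file that contains a given rare header. Let $\cA$ be the set of headers that occur in $S$ independent lists. Then
\begin{equation}\label{F}
\Prob(\cA\subset B)=1-\bigl[1-g'(p(B))/m\bigr]^\alpha .
\end{equation}

{\it Theorem 1.} Almost surely $N\simeq\Gamma_\alpha c(mM)^\alpha$, and the distribution of the set of neighbors of a uniformly chosen node converges in total variation to that of $\cA$. In particular, the degree distribution converges to $P(k)=\Prob(|\cA|=k)$. Moreover,
\begin{equation}\label{power}
P(k)\simeq A\,k^{-2}\qquad(k\to\infty),
\end{equation}
and $\mu\simeq A\ln N$ in probability.

Since $A$ is a nonconstant random variable, the limit is random. The case $R=2$ answers the question of Ref.~\cite{Janson}.

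{\it Proof.} Fix a finite set $B$. Let a file mark $i\notin B$ if it contains $i$ and some header outside $B\cup\{i\}$. Then
\[
w_i=1-g(1-p_i)-g(p(B)+p_i)+g(p(B)),
\]
so that $h=m-g'(p(B))>0$. By Lemma 1, the number of nodes with a neighbor outside $B$ is $\simeq\Gamma_\alpha c(hM)^\alpha$. For empty $B$ this gives $N$. For general $B$ it shows that the fraction of nodes with all neighbors in $B$ tends to (\ref{F}). By inclusion-exclusion, the fraction whose set of neighbors is exactly $B$ tends to $\Prob(\cA=B)$. These limits sum to 1, so the convergence holds in total variation.

To prove Eq.~(\ref{power}), let lists arrive at unit rate. Let $Y(t)$ be the number of distinct headers seen by time $t$, let $U(t)$ be the total frequency of the unseen ones, and let $\sigma_k$ be the first time at which $Y\ge k$. By Eq.~(\ref{sibuya}),
\begin{align}
\Gamma_\alpha P(k)&=\int_0^\infty\Prob[Y(t)=k]\,\alpha t^{-1-\alpha}dt\nonumber\\
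&=\bigl\langle\sigma_k^{-\alpha}-\sigma_{k+1}^{-\alpha}\bigr\rangle .\label{hit}
\end{align}
Lemma 1 applies with $h=\rho/m$ and gives $Y(t)\simeq\Gamma_\alpha At^\alpha$. Hence $\sigma_k\simeq t_k\equiv(k/\Gamma_\alpha A)^{1/\alpha}$. By Eqs.~(\ref{sums}) and (\ref{var}), $(\rho/m)U(t)$ has mean $\simeq\alpha\Gamma_\alpha At^{\alpha-1}$ and variance $O(t^{\alpha-2})$. Since $U$ is monotone, $(\rho/m)U(\sigma_k)\simeq\alpha k/t_k$ in probability.

Given the past, a jump of $Y$ exceeds 1 with probability at most $r^2U$. Only jumps from the $r$ preceding levels can skip level $k$, so this level is visited whp. When it is, $\sigma_{k+1}-\sigma_k$ is exponential with rate $(\rho/m)U[1+O(U)]$. Therefore $k^2(\sigma_k^{-\alpha}-\sigma_{k+1}^{-\alpha})$ converges in distribution to an exponential variable of mean $kt_k^{-\alpha}=\Gamma_\alpha A$.

The means converge too, because the second moments are bounded. Indeed, the rate at level $k$ is at least $q_k\asymp k/t_k$, so the second moment is $O(\langle(t_k/\sigma_k)^{2+2\alpha}\rangle)$. The event $\sigma_k\le zt_k$ requires at least $k/(2r)$ lists that contain a rank above $k/2$. The number of such lists by time $zt_k$ is Poisson with mean $O(zk)$. The event thus has probability at most $[O(z)]^{k/(2r)}$, which is $O(z^5)$ for $k\ge10r$. This bounds the moment and proves Eq.~(\ref{power}).

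It remains to estimate the individual degrees $k_i$. For any fixed $0<\delta<1$ we claim that, whp,
\begin{equation}\label{degrees}
k_i\asymp N/i\ \ (i\le N^{1-\delta}),\qquad k_i=O(N^{\delta/\alpha})\ \ (i>N^{1-\delta}),
\end{equation}
and that $k_i\simeq AN/i$ uniformly as $i\to\infty$ in the first range. Here and below, $N$ may be replaced by its nonrandom equivalent.

Let $n_i$ count the entries other than $i$ in the files that contain $i$. It is a sum of $M$ bounded independent terms. Its mean is of order $Mp_i$, and is $\simeq\rho Mp_i$ for large $i$. Given the positions of $i$, these entries are independent draws conditioned to avoid $i$. Their number of distinct values is $k_i$, which has conditional mean $\simeq\Gamma_\alpha c[n_i/(1-p_i)]^\alpha$ and is a sum of negatively associated indicators. Chernoff bounds thus apply to both $n_i$ and $k_i$ \cite{DR}. In the first range both means exceed a positive power of $N$, so a union bound gives the claim, with
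\[
k_i\simeq\Gamma_\alpha c(\rho Mp_i)^\alpha\simeq AN/i .
\]
(This relation between degree and frequency was argued heuristically in Ref.~\cite{Cattuto}.) In the second range, $k_i$ is at most $r$ times a binomial variable of mean at most $rMp_i$, and the Chernoff bounds are again summable.

The first range contributes $\simeq(1-\delta)AN\ln N$ to $\sum_ik_i$. Jensen's inequality gives $\langle k_i\rangle=O(\min\{Mp_i,(Mp_i)^\alpha\})$, so the second range contributes $O(\delta N\ln N+N)$ on average. Letting $\delta\to0$ yields $\mu$. $\square$

We now consider the small-world property. Since $L$ is an average, the exceptional pairs must be controlled as well as the typical ones. Call a path {\it proper} if its links can be assigned to distinct files. A path without chords, and in particular a shortest path, is proper, since a file that produced two of its links would also produce a chord. A file contains both $a$ and $b$ with probability at most $\rho p_ap_b$. Hence the expected number of proper $n$-link paths from $u$ to $v$, with all interior ranks above $J$, is at most
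\begin{equation}\label{paths}
\rho t\,p_up_v\,(\rho t s_J)^{n-1}.
\end{equation}
This holds at time $t$, and also for exactly $t=M$ files.

{\it Lemma 2.} Let $0\le\kappa<1/(2-\alpha)$, and let $\cC$ be a prescribed set of headers with $p(\cC)$ at least of order $N^{-\kappa(1-\alpha)/\alpha}$. There is a constant $d_0$ for which the following holds whp. If any headers outside $\cC$ are deleted, and the members of $\cC$ remain within distance $\ell$ of one another, then every component has diameter at most $\ell+d_0$.

{\it Proof.} The condition on $\kappa$ allows us to choose $j$ with $1/(2-\alpha)<j<1-(1-\alpha)\kappa$. Put $J=N^j$. Then $Ms_J\asymp N^{[1-(2-\alpha)j]/\alpha}$ is a negative power of $N$. Summing (\ref{paths}) over $u$ and $v$ shows that, for a large fixed $n$, whp no chordless $n$-link path lies among the ranks above $J$. On the other hand, $Mp_Jp(\cC)$ exceeds a positive power of $N$. So whp every rank up to $J$ is in $\cC$ or is linked to it. A shortest path therefore either has fewer than $n$ links or reaches a rank up to $J$ within $n$ steps of each end. Its length is at most $2n+\ell+2$. $\square$

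{\it Theorem 2.} The largest component contains all but a vanishing fraction of the nodes. In probability, $C\to1$ and
\begin{equation}\label{Lintact}
L\to3-\Prob(\cA\cap\cA'\ne\emptyset)\in(2,3),
\end{equation}
where $\cA'$ is an independent copy of $\cA$.

{\it Proof.} For fixed $J$, the first $J$ headers are eventually all linked to one another. By Theorem 1, the fraction of nodes with all neighbors among them is as close to 1 as we wish when $J$ is large. Every such node of degree at least two has local clustering 1. Two such nodes of rank above $J$ are at distance 2 if they share a neighbor, and at distance 3 otherwise. Lemma 2 with $\kappa=0$ and $\cC=\{1\}$ bounds the remaining distances by a constant. Both alternatives have positive probability, because $\cA$ can equal $\{1\}$ or $\{2\}$. $\square$

No optimization is involved in Theorem 2. Nor does the clustering require the cliques formed by individual files, since $C\to1$ even for $R=2$. The node average does matter. If all connected triples are weighted equally the clustering tends to zero, since there are $O((\mu N)^{3/2})$ triangles and at least of order $N^2$ triples.

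We now come to our main subject, the removal of hubs. As in Ref.~\cite{MLM}, all nodes with more than $D$ links are deleted at once. Nodes left without links are discarded, and $N'$ is the number that remain. The quantities $C$ and $L$ now refer to the pruned network, and $C_{rand}$ is its mean degree divided by $N'$.

First let $D=\phi N$ with fixed $0<\phi\le1$. By Theorem 1, $k_a/N\to\Prob(a\in\cA)$ uniformly in $a$. These limits decrease to zero, and almost surely none equals $\phi$. The deleted set is therefore eventually the finite set
\[
H=\{a:\Prob(a\in\cA)>\phi\}.
\]
The proof of Theorem 2 now applies with $\cC$ the first surviving header. Thus $C\to1$, and Eq.~(\ref{Lintact}) holds with $\cA$ replaced by $\cA\setminus H$ conditioned to be nonempty. In particular, the limit of $L$ stays strictly between 2 and 3. All the values measured in Ref.~\cite{MLM} lie in this interval: 2.11, 2.49, 2.56, and 2.28 before deletion, and 2.85, 2.72, 2.79, and 2.55 for $\phi=1/4$.

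For lower cutoffs, define
\begin{gather}
D_c=\Bigl[\Bigl(\frac{2-\alpha}{\alpha}\Bigr)^{\alpha}\Gamma_\alpha\,(AN)^{1-\alpha}\Bigr]^{1/(2-\alpha)},\label{Dc}\\
K=AN/D,\qquad \nu=(D/D_c)^{(2-\alpha)/\alpha}.\nonumber
\end{gather}
We shall see that $K$ is the number of deleted hubs and $\nu$ is the branching ratio of what remains. Define also
\begin{equation}\label{betas}
\beta_\ell=\frac{\alpha+\ell(1-\alpha)}{\alpha+\ell(2-\alpha)},\qquad\ell=0,1,2,\ldots
\end{equation}
These exponents decrease from $\beta_0=1$ and $\beta_1=1/2$ to $\beta_c=(1-\alpha)/(2-\alpha)$. For $D\propto N^\beta$, the ratio $\nu^\ell/K$ is a positive power of $N$ if $\beta>\beta_\ell$, a constant if $\beta=\beta_\ell$, and a negative power if $\beta<\beta_\ell$. Finally, let $x,x',x_1,x_2,\ldots$ be independent with density $(1-\alpha)x^{-\alpha}$ on $(0,1)$. Let $X$ and $X'$ be independent copies of $x_1+\cdots+x_S$, with $S$ independent of the summands.

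{\it Theorem 3.} Let $D=bN^\beta$ with $b>0$ and $\beta_c<\beta<1$. The following hold in probability.

(a) $N'\simeq[\alpha AN/(1-\alpha)]^\alpha D^{1-\alpha}$, and the largest component contains all but a vanishing fraction of these nodes. The degree distribution converges to (\ref{sibuya}), whose exponent is $1+\alpha$.

(b) If $\beta_\ell<\beta<\beta_{\ell-1}$, then $L\to\ell+2$. If $\beta=\beta_\ell$, then
\begin{equation}\label{cross}
L\to\ell+2+\bigl\langle e^{-\lambda XX'}\bigr\rangle,\qquad
\lambda=\frac{2-\alpha}{\alpha}\,\frac{\nu^\ell}{K}.
\end{equation}

(c) If $\beta>1/2$, then $C\to1$. If $\beta=1/2$, then $C\to1-\langle e^{-\lambda xx'}\rangle$, with $\lambda$ as above for $\ell=1$. If $\beta<1/2$, then $C=N^{-\eta+o(1)}$, where
\begin{equation}\label{eta}
\eta=\frac1\alpha\min\{1-2\beta,\ (1-\alpha)(1-\beta)\}.
\end{equation}
The second entry is omitted if all files have $R=2$. In every case $C/C_{rand}\to\infty$.

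\begin{table}
\caption{Asymptotic behavior after deletion of all nodes with more than $D$ links. Rows containing $\beta$ refer to $D=bN^\beta$, and $\ell\ge2$. A dash marks a quantity that is not determined here.}
\begin{center}
\begin{tabular}{|c|c|c|}\hline
\emph{cutoff} & $C$ & $L$\\ \hline
$D=\phi N$ & $1$ & in $(2,3)$\\ \hline
$1/2<\beta<1$ & $1$ & $3$\\ \hline
$\beta=1/2$ & in $(0,1)$ & in $(3,4)$\\ \hline
$\beta_\ell<\beta<\beta_{\ell-1}$ & $N^{-\eta+o(1)}$ & $\ell+2$\\ \hline
$\beta=\beta_\ell$ & $N^{-\eta+o(1)}$ & in $(\ell+2,\ell+3)$\\ \hline
$D/D_c\to\chi>1$ & -- & at least of order $\ln N$\\ \hline
$D/D_c\to\chi<1$ & -- & no giant component\\ \hline
\end{tabular}
\end{center}
\end{table}

{\it Proof.} We first replace deletion by degree with deletion by rank. Apply Eq.~(\ref{degrees}) and its refinement with $\delta<\alpha\beta$. There is then a sequence $\zeta\to0$ such that, whp, all ranks up to $(1-\zeta)K$ are deleted, no rank above $(1+\zeta)K$ is deleted, and the $M$th file arrives between the times $(1\pm\zeta)M$. Call the ranks up to $(1-\zeta)K$ the hubs. The pruned network is contained in the network $G^+$ formed by the other headers at time $(1+\zeta)M$. Write $q=q_K$ and $s=s_K$. From Eq.~(\ref{tails}) and $AN\simeq\Gamma_\alpha c^2(\rho M)^\alpha$ we get
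\begin{equation}\label{nu}
\rho Ms\simeq\nu,\qquad \rho Mp_K^2\simeq\frac{2-\alpha}{\alpha}\frac{\nu}{K},\qquad \frac{s}{q^2}\asymp\frac1K .
\end{equation}

Call a file {\it simple} if it arrives by time $(1-\zeta)M$ and consists of two distinct nonhubs $a$ and $b$, once each, and otherwise only of hubs. The link it creates is also called simple. It belongs to the pruned network whenever both ends survive. The numbers of simple files for different pairs are independent Poisson variables, with means
\begin{equation}\label{simple}
(1-\zeta)M\,g''(1-q_{(1-\zeta)K})\,p_ap_b\simeq\rho Mp_ap_b .
\end{equation}
All files linking $a$ and $b$ in $G^+$ together have mean number at most $(1+\zeta)\rho Mp_ap_b$. The nonsimple ones therefore have mean number $o(Mp_ap_b)$, uniformly in $a$ and $b$.

Next we describe a typical surviving node. Give header $u$ the weight $y_u=\rho Mqp_u$. The number of weights above a fixed $y$ is $\simeq n_0y^{-\alpha}$, where
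\[
n_0=c(\rho Mq)^\alpha\asymp K\nu^\alpha .
\]
Let $W$ be the set of headers with $\epsilon\le y_u\le1/\epsilon$. Since $\nu\to\infty$, their ranks are much larger than $K$, and $p(W)=o(q)$. A header has a link in $G^+$ with probability $O(y_u)$. The expected number of nodes outside $W$ is thus $O((\epsilon^\alpha+\epsilon^{1-\alpha})n_0)$.

For $u\in W$, let $\cN_u$ be the set of headers outside $W$, of rank above $(1+\zeta)K$, that are joined to $u$ by simple files. These sets are independent. Call $u$ {\it plain} if no other file gives it a link in $G^+$, in which case its set of neighbors is exactly $\cN_u$. The other files have mean number $o(y_u)$, so $u$ is plain with probability $1-o(1)$. This event is independent of the sets $\cN_v$ and of the simple links outside $W$.

By Eqs.~(\ref{tails}) and (\ref{simple}), the ratios $p_a/p_K$ for $a\in\cN_u$ form asymptotically a Poisson process of intensity $y_u(1-\alpha)x^{-\alpha}$ on $(0,1)$. Apply the law of large numbers in $W$, and then let $\epsilon\to0$. Equations (\ref{sums}) and (\ref{sibuya}) give $N'\simeq\Gamma_\alpha n_0$ and show that the degree of a random node tends in distribution to $S$. The ratios $p_a/p_K$ of its neighbors tend to independent copies of $x$. Substituting $q$ from Eq.~(\ref{tails}) gives the formula for $N'$ in (a).

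Let the core $\cC$ consist of the ranks between $(1+\zeta)K$ and $\omega K$, with $\omega\ge3$ fixed. A node of $W$ has a neighbor outside $\cC$ with probability $O(y_u\omega^{1-1/\alpha})+o(1)$. Limits will be taken in the order $M\to\infty$, $\omega\to\infty$, $\epsilon\to0$. In this order, almost all nodes have all their neighbors in $\cC$.

The simple links in $\cC$ contain an Erd\H{o}s-R\'enyi graph on $n\asymp K$ vertices, with link probability at least $1-\exp(-\mathrm{const}\cdot\nu/K)$. Suppose that $\beta>\beta_\ell$. If $\ell=1$, a union bound shows that the core is complete whp. If $\ell\ge2$, we use the theorem that an Erd\H{o}s-R\'enyi graph with mean degree at least $n^{1/\ell+\delta}$, for fixed $\delta>0$, has diameter at most $\ell$ whp \cite{Bollobas}. In both cases almost all pairs of nodes are within distance $\ell+2$, which completes (a). Moreover, Lemma 2 applies with $\kappa=1-\beta$ and bounds all finite distances by a constant.

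Conversely, by Eqs.~(\ref{paths}) and (\ref{nu}), the expected number of proper $n$-link paths in $G^+$ between $u,v\in W$ is
\begin{equation}\label{short}
O(y_uy_v\,\nu^{n-2}/K).
\end{equation}
If $\beta<\beta_{\ell-1}$, this vanishes for all $n\le\ell+1$. The first statement of (b) follows.

Now let $\beta=\beta_\ell$. The two bounds just proved show that almost all distances are $\ell+2$ or $\ell+3$. The count (\ref{short}) is bounded for $n=\ell+2$. Paths that use a nonsimple link, or an interior vertex outside $\cC$, contribute only $o(1)+O(\omega^{1-2/\alpha})$ to it. Up to an error of this size, $u$ and $v$ are therefore at distance $\ell+2$ exactly when $\cN_u$ and $\cN_v$ are joined by a path of $\ell$ simple links inside $\cC$.

Condition on these two sets, which are bounded in probability and disjoint whp. Put $X_u=\sum_{a\in\cN_u\cap\cC}p_a/p_K$. For $\ell=1$, Eqs.~(\ref{nu}) and (\ref{simple}) show that no such path exists with probability $e^{-\lambda X_uX_v}+o(1)$. For $\ell\ge2$, each path has probability $o(1)$, and their mean number is
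\[
\Lambda=\lambda X_uX_v(1-\omega^{1-2/\alpha})^{\ell-1}+o(1).
\]
Consider two distinct paths that share a link. The second has $e$ links not in the first, with $1\le e\le\ell-1$, and at most $e-1$ new interior vertices. Its endpoints have boundedly many choices. The mean number $\Delta$ of such pairs is thus
\[
\Delta=O\Bigl(\sum_{e=1}^{\ell-1}K^{e-1}(\nu/K)^e\Bigr)=O(1/\nu).
\]
The Harris and Janson inequalities place the probability of no path between $e^{-\Lambda}-o(1)$ and $e^{-\Lambda+\Delta}$ \cite{JLR}. It is therefore $e^{-\Lambda}+o(1)$.

The same argument applies to the union of the path families of two pairs $(u,v)$ and $(u',v')$ with disjoint sets of neighbors. Their probabilities of having no path factorize asymptotically. The fraction of pairs at distance $\ell+3$ consequently has vanishing variance. Averaging over the neighbors turns $X_u$ and $X_v$ into $X$ and $X'$, which proves Eq.~(\ref{cross}).

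We turn to (c). By (a), the nodes of degree at least two form a positive fraction of all nodes. For $\beta>1/2$ the core is complete, so $C\to1$. For $\beta=1/2$, two neighbors with ratios $x$ and $x'$ are linked with probability $1-e^{-\lambda xx'}+o(1)$. Two random nodes have disjoint sets of neighbors whp, so their local clusterings are asymptotically independent. This gives the stated limit. In both cases $C_{rand}\le D/N'\to0$.

For $\beta<1/2$ we have
\[
\nu/K\asymp N^{-(1-2\beta)/\alpha},\qquad q\asymp N^{-(1-\alpha)(1-\beta)/\alpha}.
\]
A triangle either lies in one file or has its links in three distinct files. The expected number of triangles at $u$ in $G^+$ is therefore
\begin{equation}\label{tri}
O(M^3p_u^2s^2+Mp_uq^2)=O(y_u^2\nu/K+y_uq),
\end{equation}
without the last term if all files have $R=2$. For $y_u\le N^\delta$, we bound the local clustering by the number of triangles. The sum over these nodes has mean $O(n_0N^{2\delta}(\nu/K+q))$. For $y_u>N^\delta$, Chernoff's bound shows that whp every surviving node has at least of order $y_u$ simple links to $\cC$. We may then divide (\ref{tri}) by $y_u^2$, and these $O(n_0)$ nodes contribute $O(n_0(\nu/K+q))$. Since $\delta$ is arbitrary, $C\le N^{-\eta+o(1)}$.

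For the lower bound take $\epsilon=1/2$ and $\omega=3$. Let $n_{ab}$ count the $u\in W$ with $\cN_u=\{a,b\}\subset\cC$. By independence, $\sum n_{ab}\asymp n_0$ whp and $\langle\sum n_{ab}^2\rangle=O(n_0+n_0^2/K^2)$. Given the sets $\cN_u$, the number of these $u$ whose two neighbors have a simple link has mean of order $n_0\nu/K$ and variance $O((\nu/K)\sum n_{ab}^2)$. Since $n_0\nu/K\to\infty$ and $K\nu\to\infty$, this number is of order $n_0\nu/K$ whp. All but a vanishing fraction of these nodes are plain, and so have local clustering 1. Thus $C$ is at least of order $\nu/K$.

Suppose now that $R\ge3$ is possible and that $q>\nu/K$. Consider the event that $\cN_u$ is empty and that exactly one file arriving by time $(1-\zeta)M$ consists of $u$, two distinct core headers, and otherwise hubs. These events are independent for different $u\in W$ and have probability of order $Mp_uq^2\asymp q$. Given such an event, a further file links $u$ with probability $o(1)$. Since $n_0q\to\infty$, whp at least of order $n_0q$ nodes have local clustering 1. This proves Eq.~(\ref{eta}).

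Lastly, the expected number of links is $O(Mq^2)=O(K\nu)$. Hence $C_{rand}$ is at most of order $\nu^{1-2\alpha}/K$, which is much smaller than $\nu/K$. $\square$

The steps of the staircase accumulate at $\beta_c$, where the branching ratio is of order one. The criterion for fragmentation is then the familiar one, $\nu=1$ \cite{Cohen}.

{\it Theorem 4.} Let $D/D_c\to\chi\in(0,\infty)$. Then $N'$ is of order $N^{1/(2-\alpha)}$ in probability. If $\chi<1$, the largest component has $O(\sqrt{N'})$ nodes in probability. If $\chi>1$, whp it has of order $N^{1/(2-\alpha)}$ nodes, and $L$ is at least of order $\ln N$.

{\it Proof.} The construction of $G^+$, $\cC$, and the simple links is unchanged. Now $\nu\to\nu_*=\chi^{(2-\alpha)/\alpha}$ and $Mq^2\asymp K\asymp N^{1/(2-\alpha)}$. The expected number of links is $O(K)$. The core contains an Erd\H{o}s-R\'enyi graph with mean degree bounded away from zero, which has of order $K$ nonisolated vertices. Hence $N'\asymp K$.

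Summing (\ref{paths}) over $u$ and $v$ shows that the expected number of pairs at distance $n$ is $O(K[\nu_*+o(1)]^{n-1})$, uniformly in $n$. If $\nu_*<1$, the expected number of connected pairs is thus $O(K)$, and the largest component has $O(\sqrt K)$ nodes.

For $\nu_*>1$ we use the following case of the theorem of Bollob\'as, Janson, and Riordan \cite{BJR}. Let $n$ vertices be linked independently with probabilities $\simeq\psi_a\psi_b/n$, where the $\psi_a$ are bounded above and below by positive constants and have a limiting distribution. If $\lim n^{-1}\sum_a\psi_a^2>1$, then whp there is a component of order $n$. For the simple links in $\cC$ this limit equals $\nu_*(1-\omega^{1-2/\alpha})$, which exceeds 1 for large $\omega$. The count above leaves only $o(K^2)$ pairs within distance $(1-\delta)\ln K/\ln\nu_*$, which gives the bound on $L$. $\square$

Table I collects these results. They confirm the robustness reported in Ref.~\cite{MLM} for every $\beta>\beta_c$, and they also locate its end. The network fragments while it still has of order $N^{1/(2-\alpha)}$ nodes, so the loss of the small world is a phase transition in a large network.

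Finally, the model also describes the other projection considered in Ref.~\cite{MLM}, in which two source files are linked if they share a header. Let $f\in(0,1)$ be the probability that two independent files do so. By the law of large numbers for pairs, the fraction of linked pairs tends to $f$. For large fixed $J$, nearly all files include one of the first $J$ headers, and any two of these headers eventually occur together in some file. Almost all unlinked pairs are therefore at distance 2. Lemma 2 bounds the remaining distances, since a path of $n$ links between headers gives a path of at most $n+1$ links between files containing them. Hence $L\to2-f$. Unlike the header network, this projection is dense.

To summarize, preferential attachment with a sublinearly growing set of headers is enough to produce a network that is scale-free, highly clustered, and of bounded diameter. Its response to hub removal is fixed by two thresholds, $D$ of order $N^{1/2}$ for the clustering and $D_c$ for connectivity. The latter depends only on the size $N$, the growth exponent $\alpha$, and the amplitude $A$ of the degree tail, all of which can be measured. The model does not reproduce every number in Ref.~\cite{MLM}. Its exponent 2 is close to the value 1.9 found for Mozilla, but not to the values 2.8 and 2.9 found for Linux and XFree86, and the measured clustering of 0.74 to 0.88 is below the limit 1. We have also not determined the precise growth of $L$ when $D/D_c=N^{o(1)}$. The staircase (\ref{betas}) and the threshold (\ref{Dc}) are predictions that can be tested on the much larger programs now available.

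\end{document}
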